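\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{Exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Prescribed spectrum]{Infinite regular graphs with prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which compact subsets of $[-1,1]$ are spectra of Markov operators of infinite connected regular graphs, or equivalently of Schreier graphs of finitely generated groups. We solve the problem for two classes of sets. A symmetric set with nonempty interior is such a spectrum if and only if $1$ is not one of its isolated points. A finite union $K$ of nondegenerate intervals is such a spectrum if and only if $\max K\geq-\min K$. The sets are realized exactly, so no arithmetic condition constrains their endpoints or isolated points. When $0$ is an interior point of the set, the graph can be taken simple.
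\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the adjacency operator of an infinite connected graph which is regular of degree $D$, loops and multiple edges being allowed. The simple random walk on the graph is described by the \emph{Markov operator}
\begin{equation}\label{markov}
P=D^{-1}A\,,
\end{equation}
whose spectrum is a compact subset of $[-1,1]$. The same operators arise from the Schreier graphs of finitely generated groups. The subject of this paper is the inverse problem: which compact sets occur?

The problem has mainly been approached through examples whose spectrum can be computed. Self-similar groups give Schreier graphs whose spectrum is a union of two intervals, a Cantor set, or a Cantor set together with countably many points \cite{BG,GNP}. The lamplighter group gives spectra with infinitely many gaps \cite{GS}. In these examples the spectrum is determined by the algebra, and cannot be chosen in advance.

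The difficulty is that $A$ has integer entries. With arbitrary real entries, every infinite compact set is the spectrum of a symmetric matrix on any given countably infinite graph \cite{HK}; see also \cite{KM} for an inverse problem on periodic graphs. The operator \eqref{markov} has no continuous parameters, and this does restrict its spectrum, which must have logarithmic capacity at least $1/D$.

We show that, once the set contains an interval, no arithmetic condition is needed on the rest of it. Our main result is Theorem \ref{main}. It has the following consequences for a compact set $K\subset[-1,1]$.
\begin{itemize}
\item Suppose that $K$ has nonempty interior, and that $K=-K$ or $K\subset[0,1]$. Then $K$ is the spectrum of an operator \eqref{markov} if and only if $1$ is not an isolated point of $K$.
\item Suppose that $K$ is a finite union of nondegenerate intervals. Then $K$ is the spectrum of an operator \eqref{markov} if and only if $\max K\geq-\min K$.
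\item Suppose that $K$ has no isolated points, contains an interval of positive numbers, and satisfies $\max K>-\min K$. Then $K$ is the spectrum of an operator \eqref{markov}.
\item In each of these cases the graph can be taken simple if $0$ is an interior point of $K$.
\end{itemize}
In the first statement the interval contained in $K$ may be arbitrarily short, and the degree depends on this interval only. The rest of $K$ may contain any Cantor set, or any sequence of transcendental isolated points.

The proof starts from a lazy random walk on a regular tree, whose spectrum lies inside the given interval. We modify the tree along the teeth of a comb, each tooth creating one new eigenvalue. An eigenvalue which is isolated in $K$ has to be placed exactly, and must not move when the later teeth are added. The tool for this is an interpolation theorem (Proposition \ref{interp}): by changing the weights of a half-tree within a \emph{fixed finite} set of values, one can prescribe small changes of its Weyl function at any finite number of points. Next to each tooth we put a half-tree which cancels its effect at all the earlier eigenvalues. Negative eigenvalues are then obtained from a double covering.

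The closest earlier results concern limits of eigenvalues of finite graphs. Continuing work of Hoffman, Shearer \cite{Sh} showed that every number not less than $\sqrt{2+\sqrt5}$ is a limit of spectral radii of trees. His digit-by-digit choice of a continued fraction is the model for Lemma \ref{one} below. Alon and Wei \cite{AW} and Dong and McKenzie \cite{DM} prescribe, in the limit, finitely many extreme eigenvalues of regular graphs of a fixed degree. Koll\'ar and Sarnak \cite{KS} study the sets which contain, or avoid, the spectra of infinitely many cubic graphs, and prove a capacity bound in that setting. Producing spectrum with infinitely many weakly coupled cavities is an idea familiar from the work of Hempel, Seco and Simon \cite{HSS} on Neumann Laplacians. To the best of our knowledge, exact realization for regular graphs was not known even for general finite unions of intervals.

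We do not solve the inverse problem for all compact sets. In particular, sets with empty interior are outside the reach of our construction, and our graphs are not Cayley graphs. See Remark \ref{final}.

\section{Preliminaries on regular graphs}

A \emph{regular graph} of degree $D$ on a countable set $V$ is given by a symmetric matrix $A$ with nonnegative integer entries and all row sums equal to $D$. It is connected when $A$ is irreducible, and \emph{simple} when $A$ has entries $0,1$ and zero diagonal. Matrices act on $\ell^2(V)$, and $\sigma(\cdot)$ denotes the spectrum.

\begin{Dfn}
A compact set $K\subset[-1,1]$ is \emph{realizable} if $K=\sigma(P)$ for the Markov operator $P$ of an infinite connected regular graph. Equivalently, $K$ is the spectrum of an infinite irreducible symmetric stochastic matrix whose entries are rational with a common denominator.
\end{Dfn}

By K\"onig's theorem, $A$ is a sum of $D$ permutation matrices $\pi_i$. Hence $P=(2D)^{-1}\sum_i(\pi_i+\pi_i^{-1})$ is the Markov operator of a Schreier graph of the free group of rank $D$. The realizable sets are thus exactly the spectra of infinite Schreier graphs of finitely generated groups.

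We begin with some necessary conditions, of which the first two are classical. Recall that the logarithmic capacity of a compact set is $\capa(K)=\lim_n\inf_f\,(\max_K|f|)^{1/n}$, where $f$ runs over the monic polynomials of degree $n$ \cite[Section 5.5]{Ra}.

\begin{Prop}\label{nec}
Let $K$ be realized in degree $D$, and put $M=\max K$. Then
\begin{itemize}
\item[(i)] $\min K\geq-M$, and $1$ is not an isolated point of $K$;
\item[(ii)] $\capa(K)\geq1/D$;
\item[(iii)] if $-M\in K$, then $\capa(K\cap(-K))\geq1/D$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) The inequality follows from $|\langle f,Pf\rangle|\leq\langle|f|,P|f|\rangle$, which holds for every nonnegative matrix. An isolated point of the spectrum is an eigenvalue. A solution of $Pf=f$ in $\ell^2(V)$ is constant by the maximum principle, hence zero.

(ii) If $f$ is monic of degree $n$ and $x,y$ are at distance $n$, then $f(P)(x,y)=P^n(x,y)\geq D^{-n}$. Therefore $\max_K|f|=\|f(P)\|\geq D^{-n}$.

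(iii) Suppose that, for some $R$, no ball of radius $R$ is bipartite. Then every vertex lies on a closed walk of length $L=2R+1$, so $P^L-D^{-L}I$ has nonnegative entries. Its spectrum has maximum $M^L-D^{-L}$ and contains $-M^L-D^{-L}$, which contradicts the argument for (i). So there are bipartite balls of every radius. A local limit of these is an infinite connected bipartite graph of degree $D$. Its spectrum is symmetric, and it is contained in $K$ because finitely supported approximate eigenvectors can be copied into the original graph. Now apply (ii).
\end{proof}

The next lemma is the usual decomposition of a double covering, cf.\ \cite{BL}.

\begin{Lemma}\label{double}
Let $H_+,H_-$ be symmetric matrices on an infinite countable set $V$, with rational entries having a common denominator. Suppose that $H_+$ is stochastic and irreducible, that $|H_-(x,y)|\leq H_+(x,y)$ for all $x,y$, and that $H_-(x,x)<H_+(x,x)$ for some $x$. Then
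\begin{equation}\label{cover}
P=\frac12\begin{pmatrix}H_++H_-&H_+-H_-\\ H_+-H_-&H_++H_-\end{pmatrix}
\end{equation}
realizes $\sigma(H_+)\cup\sigma(H_-)$.
\end{Lemma}

\begin{proof}
The matrix $P$ on $V\times\{\pm\}$ is symmetric, stochastic, and unitarily equivalent to $H_+\oplus H_-$. Every path for $H_+$ lifts from either point over its initial vertex, and the two points over $x$ are adjacent. So $P$ is irreducible.
\end{proof}

\begin{Lemma}\label{simple}
If $K$ is realizable and $0$ is an interior point of $K$, then $K$ is realized by a simple graph.
\end{Lemma}

\begin{proof}
Let $A$ be a graph of degree $D$ realizing $K$. Take $k$ large and $n=2kD+1$. For each $w\in\{0,\dots,D\}$ there is a symmetric set $S_w\subset\Z_n\setminus\{0\}$ with $2kw$ elements such that $|\sum_{s\in S_w}\chi(s)|\leq k^{2/3}$ for every nontrivial character $\chi$. Indeed, choose $kw$ of the $kD$ pairs $\{\pm s\}$ at random. The sum has mean $-w/D$, and the claim follows from Hoeffding's inequality for sampling without replacement \cite{Ho} and a union bound.

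Join $(x,i)$ and $(y,j)$ in $V\times\Z_n$ when $i-j\in S_{A(x,y)}$. This graph is simple and regular of degree $2kD$. It is connected, since for $w\geq1$ the character bound shows that $S_w-S_w$ generates $\Z_n$. Under the Fourier transform on $\Z_n$, its Markov operator becomes the direct sum of $D^{-1}A$ and of operators of norm at most $Dk^{2/3}/(2kD)$. For large $k$ the spectra of the latter lie in $K$.
\end{proof}

\section{The secular equation on a tree}\label{sec:tree}

Fix an integer $q\geq3$ and real numbers $c\in[-1,1]$ and $a>0$ such that $r:=a\sqrt q\leq1/100$. Put
$$
W=[c-50r,\,c+50r]\,,\qquad Z=\{z\in[-1,1]:|z-c|\geq100r\}\,.
$$
Let $T$ be the $(q+1)$-regular tree, with adjacency operator $A_T$, and let $H_0=cI+aA_T$. Since $\|A_T\|=2\sqrt q$, we have $\|H_0-c\|=2r$. A \emph{half-tree} is one of the two components left by deleting an edge of $T$. It is a rooted tree in which every vertex has $q$ children.

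For an edge $e=\{x,y\}$ put $\Delta_e=(\delta_x-\delta_y)(\delta_x-\delta_y)^t$. This matrix has zero row sums. Set
$$
\eta_0=\frac{a}{2(q+1)}\,,\qquad\kappa=\frac{\eta_0}{18}\,,
$$
and fix an integer $d\geq4/(a^2\kappa)$. In particular $1/d\leq\eta_0$.

\begin{Dfn}
An \emph{admissible perturbation} is a sum $\sum_e\eta_e\Delta_e$ over edges of $T$, with $\eta_e\in d^{-1}\Z$ and $|\eta_e|\leq\eta_0$. A \emph{branch} is the compression of $H_0$ to a half-tree, plus an admissible perturbation on the edges of that half-tree. It is \emph{free} if the perturbation vanishes.
\end{Dfn}

An admissible perturbation has norm at most $a$. It changes off-diagonal entries by at most $a/8$, and diagonal entries by at most $a/2$.

The \emph{Weyl function} of an operator $B$ with root $o$ is $m_B(z)=\langle\delta_o,(z-B)^{-1}\delta_o\rangle$. We write $\gamma(z)$ for the Weyl function of the free branch. The branches form a compact set in the topology of entrywise convergence, and $B\mapsto m_B(z)$ is continuous on it for $z\in Z$. Since $\|B-c\|\leq3r$, the number $1/m_B(z)$ is within $3r$ of $z-c$. It follows that, for every branch $B$ and $z\in Z$,
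\begin{equation}\label{bounds}
\frac13\leq|\gamma|\leq\frac1{97r}\,,\qquad a|\gamma|\leq\frac1{160}\,,\qquad|m_B-\gamma|\leq\frac{|\gamma|}2\,.
\end{equation}
The spectral measure of the free branch is symmetric about $c$, so $|\gamma(z)|$ is a strictly decreasing function of $|z-c|$ on $Z$.

Suppose that deleting a vertex $v$ splits an operator $H$ into rooted operators $B_j$, and that $v$ is joined only to their roots, with weights $a_j$. The Schur complement formula gives
\begin{equation}\label{secular}
\frac1{\langle\delta_v,(z-H)^{-1}\delta_v\rangle}=z-H(v,v)-\sum_ja_j^2\,m_{B_j}(z)\,.
\end{equation}
Away from the essential spectrum this is an identity of meromorphic functions. The zeros of the right side are then exactly the eigenvalues of $H$ having an eigenvector which does not vanish at $v$. This is the \emph{secular equation}; see \cite[Section 6]{FGI} for its form for general additive perturbations of graphs.

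For the free branch, \eqref{secular} reads $1/\gamma=z-c-qa^2\gamma$. For $H_0$ its right side is
\begin{equation}\label{Gamma}
\Gamma(z):=z-c-(q+1)a^2\gamma=\frac1\gamma-a^2\gamma\,.
\end{equation}
On $Z$ we have $|\Gamma(z)-(z-c)|\leq r/50$, and so $99r\leq|\Gamma|\leq3$.

Now take a root with diagonal entry $c$, joined with weight $a$ to $q$ rooted operators whose Weyl functions are $\gamma+\xi_1,\dots,\gamma+\xi_q$. By \eqref{secular}, the resulting Weyl function is
\begin{equation}\label{rec}
\gamma+\varphi_z(\xi_1+\dots+\xi_q)\,,\qquad\text{where}\quad
\varphi_z(\xi)=\frac{\theta\,\xi}{1-a^2\gamma\,\xi}\,,\quad\theta=\theta(z)=a^2\gamma^2\,.
\end{equation}
For $z\in Z$ we have $0<\theta<1$. The M\"obius map $\varphi_z$ has the attracting fixed point $0$ and the repelling fixed point $\xi^*(z)=\Gamma(z)/a^2$. It is linearized by
\begin{equation}\label{lin}
\zeta_z(\xi)=\frac{\xi}{1-\xi/\xi^*(z)}\,,\qquad\zeta_z\circ\varphi_z=\theta\,\zeta_z\,.
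\end{equation}
Note that $|\xi^*|>|\gamma|$, so $\zeta_z$ is finite and preserves signs on $[-|\gamma|,|\gamma|]$.

\section{Some results on Weyl functions}

We first prescribe the Weyl function of a branch at one point. What matters here is that the range $\kappa$ depends neither on $z$ nor on $d$.

\begin{Lemma}\label{one}
If $z\in Z$ and $|t|\leq\kappa$, there is a branch $B$ with $m_B(z)=\gamma(z)+t$.
\end{Lemma}

\begin{proof}
Form a branch in which the first child of the root carries a branch with Weyl function $m$, the edge to that child has coefficient $\eta$, and everything else is free. By \eqref{secular} its Weyl function is
$$
\Phi_\eta(m)=\frac1{\gamma^{-1}+a^2\gamma-f(\eta,m)}\,,
$$
where
$$
f(\eta,m)=\eta+\frac{(a-\eta)^2m}{1-\eta m}=a^2m+\frac{\eta(1-am)^2}{1-\eta m}\,.
$$
Let $J_0=\{m:|m-\gamma|\leq|\gamma|/2\}$. For $m\in J_0$ and any real $|\eta|\leq\eta_0$, the bounds \eqref{bounds} give $a|m|\leq1/100$ and $|f-a^2\gamma|\leq a$. Hence $\Phi_\eta(m)/\gamma\in[0.99,1.01]$, and $\Phi_\eta$ maps $J_0$ into itself. Moreover
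\begin{align*}
\partial_\eta\Phi&=\Phi^2\Big(\frac{1-am}{1-\eta m}\Big)^2\in\big[\tfrac12\gamma^2,\,2\gamma^2\big]\,,\\
\partial_m\Phi&=\Phi^2\Big(\frac{a-\eta}{1-\eta m}\Big)^2\in\big[\tfrac12a^2\gamma^2,\,2a^2\gamma^2\big]\,.
\end{align*}

Let $J=[\gamma-\kappa,\gamma+\kappa]\subset J_0$ and $u\in J$. Since $\kappa\leq\eta_0\gamma^2/2$, we have $u=\Phi_{\eta'}(\gamma)$ for some real $|\eta'|\leq\eta_0$. Round $\eta'$ towards zero to $\eta\in d^{-1}\Z$. Then
$$
|u-\Phi_\eta(\gamma)|\leq2\gamma^2/d\leq a^2\gamma^2\kappa/2\,,
$$
so $u\in\Phi_\eta(J)$. Iterating, we find admissible coefficients $\eta_1,\eta_2,\dots$ such that $\gamma+t\in\Phi_{\eta_1}\circ\dots\circ\Phi_{\eta_k}(J)$ for every $k$. The maps $\Phi_\eta$ are uniform contractions of $J_0$, so $\Phi_{\eta_1}\circ\dots\circ\Phi_{\eta_k}(\gamma)\to\gamma+t$. These numbers are Weyl functions of branches at $z$, and compactness concludes the proof.
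\end{proof}

For several points the range will depend on the points. The denominator $d$, however, stays the same however many points there are.

\begin{Prop}\label{interp}
Let $z_1,\dots,z_n\in Z$ be at distinct distances from $c$. Then the set of vectors
$$
\big(m_B(z_i)-\gamma(z_i)\big)_{i=1}^n\,,\qquad B\text{ a branch},
$$
contains a neighbourhood of $0$ in $\R^n$.
\end{Prop}

\begin{proof}
Let $\zeta$ act as $\zeta_{z_i}$ on the $i$-th coordinate, and let $\cX$ be the image of the set in question under $\zeta$. It is compact and contains $0$, and it suffices to show that $0$ is an interior point of $\cX$. We use the maximum norm on $\R^n$, with closed unit ball $Q$.

The numbers $\theta_i=\theta(z_i)\in(0,1)$ are distinct. Let $\Lambda$ be the diagonal matrix with these entries, and put
$$
u\oplus v=\zeta(\zeta^{-1}u+\zeta^{-1}v)\,,\qquad u\ominus v=\zeta(\zeta^{-1}u-\zeta^{-1}v)\,.
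$$
Since $\zeta$ acts coordinatewise and $\zeta_z'(0)=1$, as $k\to\infty$ we have
\begin{equation}\label{flat}
\Lambda^{-k}(\Lambda^ku\oplus\Lambda^kv)\to u+v\,,\qquad\Lambda^{-k}(\Lambda^ku\ominus\Lambda^kv)\to u-v\,,
\end{equation}
uniformly on bounded sets. Attaching two given branches and $q-2$ free ones to a new root, we get from \eqref{rec} and \eqref{lin} that
\begin{equation}\label{closed}
u,v\in\cX\quad\Longrightarrow\quad\Lambda(u\oplus v)\in\cX\,.
\end{equation}
In particular $\Lambda\cX\subset\cX$, so the sets $\Lambda^{-k}\cX$ increase with $k$. Let $\cS$ be the closure of their union.

\emph{Step 1: $\cS=\R^n$.} We have $\Lambda\cS\subset\cS$, and $\cS+\cS\subset\cS$ by \eqref{flat} and \eqref{closed}. The branches with Weyl functions $\Phi_{\pm1/d}(\gamma)$ give vectors $e^\pm\in\cX$, with all coordinates of $e^+$ positive and all coordinates of $e^-$ negative.

The vectors $\Lambda^je^\pm$, $j\geq0$, generate $\R^n$ as a convex cone. Otherwise there would be $b\neq0$ with $\sum_ib_i\theta_i^je_i^\pm\geq0$ for all $j$ and both signs. Take the index $i$ with the largest $\theta_i$ among those with $b_i\neq0$. Letting $j\to\infty$ gives $b_ie_i^+\geq0$ and $b_ie_i^-\geq0$, a contradiction.

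Hence finitely many of these vectors generate $\R^n$ as a convex cone. Rounding the coefficients down to integers shows that every point of $\R^n$ is within a fixed distance $C$ of $\cS$. Applying $\Lambda^k$, we see that every point is within $C\|\Lambda\|^k$ of $\cS$, for every $k$. So $\cS=\R^n$.

\emph{Step 2: $\cX$ contains a neighbourhood of $0$.} Let $\varepsilon=\min_i\theta_i^2$. By Step 1 and compactness, for all large $k$ every $u\in Q$ is within $\varepsilon/2$ of some $w\in\Lambda^{-k}\cX$. By \eqref{flat}, for all large $k$ the vector $u'=\Lambda^ku\ominus\Lambda^kw$ then lies in $\varepsilon\Lambda^kQ\subset\Lambda^{k+2}Q$, and
$$
\Lambda^{k+1}u=\Lambda(\Lambda^kw\oplus u')\,.
$$
The map $v\mapsto\Lambda(\Lambda^kw\oplus v)$ sends $\cX$ into itself by \eqref{closed}. For large $k$ it is $1$-Lipschitz on a fixed ball around $0$, because $\|\Lambda\|<1$. As $0\in\cX$, that ball contains $u'$ and a point of $\cX$ nearest to $u'$. Therefore the numbers
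$$
\rho_k=\max\{\dist(v,\cX):v\in\Lambda^kQ\}
$$
satisfy $\rho_{k+1}\leq\rho_{k+2}$ for all large $k$. They also tend to $0$. So they vanish for large $k$, that is, $\Lambda^kQ\subset\cX$.
\end{proof}

\section{Combs with prescribed eigenvalues}

We keep the notation of Section \ref{sec:tree}.

\begin{Dfn}
A \emph{resonator} is a real symmetric matrix $C$ on a finite or countable set $\{x\}\sqcup N$ of the form $C=C'+C''$, with $C'$ symmetric of rank at most one, $\|C'\|\leq3$ and $\|C''\|\leq20r$. To \emph{plant} it at a vertex of $T$ means to identify $x$ with that vertex, to extend the given operator by $cI$ on the new vertices $N$, and to add $C$. Its \emph{potential} is
$$
U(z)=C(x,x)+\langle b,(z-c-C_N)^{-1}b\rangle\,,
$$
where $C_N$ is the compression of $C$ to $N$ and $b=C(\cdot,x)|_N$. The resonator is \emph{tuned} to $\lambda\in Z$ if $U$ is finite at $\lambda$ and $|U(\lambda)-\Gamma(\lambda)|\leq a^2\kappa/2$.
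\end{Dfn}

Planting a resonator at $v$ subtracts $U(z)$ from the right side of \eqref{secular}.

\begin{Lemma}\label{count}
Let $H$ be obtained from $H_0$, or from a free branch, by an admissible perturbation and by planting $n$ resonators at distinct vertices. Then $\sigma(H)\setminus W$ consists of at most $n$ eigenvalues, counted with multiplicity.
\end{Lemma}

\begin{proof}
The resonators have disjoint supports. Hence $H-c$ is the sum of an operator of norm at most $23r$ and an operator of rank at most $n$. If the spectral subspace of $\R\setminus W$ had dimension greater than $n$, it would contain a unit vector $f$ annihilated by the latter. This would give $50r\leq\|(H-c)f\|\leq23r$.
\end{proof}

In particular the Weyl functions of such operators are meromorphic off $W$. The same holds for the potential of a resonator.

\begin{Thm}\label{comb}
Let $X$ be $T$ or a half-tree, and let $F\subset X$ be a half-tree. Let $\lambda_1,\lambda_2,\dots$ be a finite or infinite sequence of points of $Z$ at distinct distances from $c$, and let $C_n$ be a resonator tuned to $\lambda_n$. Starting from the compression of $H_0$ to $X$, one can add an admissible perturbation on the edges of $F$, and plant the $C_n$ at distinct vertices $x_n\in F$, so that the resulting operator $H$ satisfies
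$$
\sigma(H)\setminus W=\overline{\{\lambda_1,\lambda_2,\dots\}}\,.
$$
If two such problems are given, with the same $q,X,F$ and the same number of resonators, the vertices $x_n$ can be taken the same in both.
\end{Thm}

\begin{proof}
We construct operators $H^{(n)}$, in which $C_1,\dots,C_n$ have been planted, and half-trees $F=F_0\supset F_1\supset\cdots$. We require that $F_n$ meet no perturbed edge and no resonator of $H^{(n)}$, and that
$$
\sigma(H^{(n)})\setminus W=\{\lambda_1,\dots,\lambda_n\}\,.
$$
Let $H^{(0)}$ be the compression of $H_0$ to $X$. Suppose that $H^{(n)}$ and $F_n$ are given. Write $\lambda=\lambda_{n+1}$, and let $U$ be the potential of $C_{n+1}$.

\emph{Step 1: the base of the tooth.} For $v\in F_n$ put $G(z)=\langle\delta_v,(z-H^{(n)})^{-1}\delta_v\rangle$. The function $t\mapsto(\lambda-t)^{-1}$ is a uniform limit of polynomials on $\sigma(H^{(n)})\cup W$. Hence $G(\lambda)\to1/\Gamma(\lambda)\neq0$ as the depth of $v$ in $F_n$ tends to infinity. Fix any sufficiently deep $v=v_{n+1}$, so that $\tau=1/(a^2G(\lambda))$ is finite and nonzero. Choose three of the half-trees rooted at children of $v$. The first will carry the tooth, the second a correction, and the third is $F_{n+1}$.

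\emph{Step 2: the tooth.} In the first half-tree take a vertex $x_{n+1}$ at distance $\ell$ from $v$. Plant $C_{n+1}$ there, and replace the free branch at one of its children by a branch $B$. Let $Y$ be the resulting rooted operator on the first half-tree and the new vertices. By \eqref{secular} and \eqref{rec},
$$
m_Y(z)-\gamma(z)=\varphi_z^{\,\ell}\big(\xi_B(z)\big)\,,\qquad\xi_B(z):=m_B(z)-\gamma(z)+\frac{U(z)}{a^2}\,.
$$
Here $\varphi_z^{\,\ell}$ is the $\ell$-th iterate, and for $z\in Z$ the identity holds in $\R\cup\{\infty\}$.

Since $\tau\neq0$, we have $\varphi_\lambda^{-\ell}(\tau)\to\xi^*(\lambda)$ as $\ell\to\infty$. The tuning condition says that $|U(\lambda)/a^2-\xi^*(\lambda)|\leq\kappa/2$. So, for all large $\ell$, Lemma \ref{one} provides $B=B_\ell$ with $\xi_B(\lambda)=\varphi_\lambda^{-\ell}(\tau)$, that is,
\begin{equation}\label{new}
m_Y(\lambda)-\gamma(\lambda)=\tau\,.
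\end{equation}

We claim that
\begin{equation}\label{old}
m_Y(\lambda_i)-\gamma(\lambda_i)\to0\quad\text{as }\ell\to\infty\,,\qquad i=1,\dots,n\,.
\end{equation}
The iterates of $\varphi_{\lambda_i}$ tend to $0$ uniformly outside each neighbourhood of $\xi^*(\lambda_i)$. It is therefore enough to show that $\xi^*(\lambda_i)$ is not a limit point of the sequence $\xi_{B_\ell}(\lambda_i)$. If it were, compactness would give a branch $B$ with $\xi_B=\xi^*$ at both $\lambda$ and $\lambda_i$. Plant $C_{n+1}$ at a vertex of $H_0$, and replace one adjacent free branch by $B$. At that vertex the right side of \eqref{secular} is $a^2(\xi^*-\xi_B)$. This operator would then have two eigenvalues outside $W$ and only one resonator, contradicting Lemma \ref{count}. This proves \eqref{old}.

\emph{Step 3: the correction.} Fix any sufficiently large $\ell$. By \eqref{old} and Proposition \ref{interp}, there is a branch $B'$ with
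\begin{equation}\label{corr}
m_{B'}(\lambda_i)+m_Y(\lambda_i)=2\gamma(\lambda_i)\quad(i\leq n)\,,\qquad m_{B'}(\lambda)=\gamma(\lambda)\,.
\end{equation}
Define $H^{(n+1)}$ by putting $Y$ on the first half-tree and $B'$ on the second. For this operator the right side of \eqref{secular} at $v$ is
$$
\frac1{G(z)}-a^2\big(m_Y(z)+m_{B'}(z)-2\gamma(z)\big)\,.
$$
By \eqref{new} and \eqref{corr} it vanishes at $\lambda$. So $\lambda$ has an eigenvector $\psi_{n+1}^{(n+1)}$, which we normalize to be $1$ at $v_{n+1}$.

Now let $i\leq n$, and let $\psi=\psi_i^{(n)}$ be the eigenvector of $H^{(n)}$ for $\lambda_i$, with $\psi(v_i)=1$. At the root of each of the two replaced half-trees its value is $a\gamma(\lambda_i)\psi(v)$. Since $m_Y$ is finite at $\lambda_i$, the equation $(\lambda_i-Y)f=\delta_o$ has a square summable solution with $f(o)=m_Y(\lambda_i)$. The same holds for $B'$. Replace $\psi$ on the two half-trees by $a\psi(v)$ times these solutions. By \eqref{corr} the sum of the values at the two roots is unchanged, so the eigenvalue equation still holds at $v$. We obtain an eigenvector $\psi_i^{(n+1)}$ of $H^{(n+1)}$ for $\lambda_i$, which agrees with $\psi$ at $v_i$ and on $F_{n+1}$.

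By Lemma \ref{count}, $H^{(n+1)}$ has no other spectrum outside $W$. This completes the induction.

\emph{Step 4: the limit.} Suppose that the sequence is infinite. Extend $H^{(n)}$ by $cI$, and $\psi_i^{(n)}$ by zero, to the vertices added later. The $H^{(n)}$ are uniformly bounded and each column is eventually constant. They therefore converge strongly to an operator $H$ of the required form, and
$$
\sigma(H)\subset\overline{\textstyle\bigcup_n\sigma(H^{(n)})}\subset W\cup\overline{\{\lambda_1,\lambda_2,\dots\}}\,.
$$
The difference $H-H^{(n)}$ is supported on $F_n$ and the vertices added after stage $n$. Since $\bigcap_nF_n=\emptyset$, for fixed $i$ we get
$$
\|(H-\lambda_i)\psi_i^{(n)}\|\leq\|H-H^{(n)}\|\;\big\|\psi_i^{(i)}|_{F_n}\big\|\longrightarrow0\,,
$$
while $\|\psi_i^{(n)}\|\geq1$. So $\lambda_i\in\sigma(H)$.

Finally, the only conditions on $v_{n+1}$ and $x_{n+1}$ were that the depth of $v_{n+1}$, and then $\ell$, be large enough. These can be met for two problems at once.
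\end{proof}

\section{Examples of resonators}

We now construct resonators tuned to all the relevant values, with one denominator. In the first lemma no condition is imposed on signs or row sums.

\begin{Lemma}\label{signed}
If $d$ is large enough, depending only on $q$ and $a$, then for every $\lambda\in Z$ there are resonators of each of the following kinds tuned to $\lambda$, with $t\in d^{-1}\Z$ and $|c+t-\lambda|\leq r/2$:
\begin{itemize}
\item[(i)] $N=\emptyset$ and $C(x,x)=t$;
\item[(ii)] $N$ is any given finite or countable set with a marked point $y$, and the only nonzero entries are $C(x,y)=C(y,x)=a$ and $C(y,y)=t$.
\end{itemize}
\end{Lemma}

\begin{proof}
The potentials are $U(z)=t$ and $U(z)=a^2/(z-c-t)$. Take for $t$ a nearest point of $d^{-1}\Z$ to $\Gamma(\lambda)$ in the first case, and to $\lambda-c-a^2/\Gamma(\lambda)$ in the second. The assertions follow from the bounds after \eqref{Gamma}.
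\end{proof}

For stochastic resonators tuned to values close to $1$ we need expanders. We use the following consequence of Friedman's theorem \cite{Fr}. If $q\geq3$ is odd, then for all $n\geq n_0(q)$ there is a $(q+1)$-regular graph on $n$ vertices whose adjacency operator has norm at most $4\sqrt q$ on the orthogonal complement of the constants.

\begin{Lemma}\label{stoch}
Suppose that $q$ is odd, $c$ is rational, $c+(q+1)a=1$, and $[c-500r,c+500r]\subset[0,1]$. Let $d$ be a sufficiently large multiple of a suitable integer depending on $c,q$. Then for each $p\in Z$ with $c-300r\leq p<1$ there is a resonator tuned to $p$ of the form
$$
C=(S-cI_N)-s\Delta_{\{x,y\}}\,,
$$
with the following properties:
\begin{itemize}
\item[(i)] $y\in N$ and $s\in d^{-1}\Z\cap[a/2,5a]$;
\item[(ii)] $S$ is an irreducible symmetric stochastic matrix on $N$ with entries in $d^{-1}\Z$, and $S(w,w)\geq c$ for $w\neq y$;
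\item[(iii)] $S(y,y)\geq p-2r$ if $p\leq1-2a$, and $S(y,y)\geq c$ otherwise.
\end{itemize}
\end{Lemma}

\begin{proof}
We take $d$ such that $c$ and $a/2$ belong to $d^{-1}\Z$. Put $E=1-p$, and let $h$ denote the Weyl function of $S$ at $y$. We first choose $S$.

\emph{Case $E\geq2a$.} Let $j\geq0$ be the largest integer such that
$$
u:=E-ja\big(1-a\gamma(p)\big)\geq a\,.
$$
Then $u\leq3a$. Since $E\leq1-c+300r\leq\frac85(q+1)a$, we have $j\leq3q$. Let $S$ consist of a vertex $y$ with diagonal entry $1-ja$, joined with weight $a$ to the roots of $j$ free branches. We have
$$
|S(y,y)-p|=|u-ja^2\gamma(p)|\leq3a+3r/97\leq2r\,,
$$
and in particular $S(y,y)>0$. The matrix $S-c$ is a multiple of $\delta_y\delta_y^t$ plus a matrix of norm at most $a\sqrt j+2r\leq4r$. By \eqref{secular}, $-h(p)=1/u\in[\frac1{3a},\frac1a]$.

\emph{Case $E<2a$.} Let $n=\lceil2a/E\rceil$, so that $2a\leq nE\leq4a$. Let $N$ have $n$ points, one of which is $y$, and let $\Pi$ be the projection onto the constants. If $n\geq n_0(q)$, put $S=cI+aA'$, with $A'$ given by Friedman's theorem. This graph is connected because $4r<1-c$. If $n<n_0(q)$, put $S=cI+(1-c)\Pi$. The latter choice imposes finitely many divisibility conditions on $d$. In both cases $S-c$ is $(1-c)\Pi$ plus a matrix of norm at most $4r$ which annihilates the constants. Hence $-h(p)$ is within $\frac1{96r}\leq\frac1{160a}$ of $\frac1{nE}\in[\frac1{4a},\frac1{2a}]$.

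In either case the potential of $C$ is
$$
U=-s+\frac{s^2h}{1+sh}\,,\qquad\text{so that}\qquad-\frac1U=\frac1s+h\,.
$$
Thus $U(p)=\Gamma(p)$ when $1/s=-h(p)-1/\Gamma(p)$. Since $1/|\Gamma(p)|\leq\frac1{160a}$, this value of $s$ lies in $[a/2,5a]$. Round it down to $d^{-1}\Z$. Then
$$
\Big|\frac1{U(p)}-\frac1{\Gamma(p)}\Big|\leq\frac4{a^2d}\,.
$$
As $|\Gamma(p)|\leq3$, the tuning condition holds for large $d$, uniformly in $p$. Finally, $C$ is a matrix of rank at most one and norm at most $1$, plus a matrix of norm at most $4r+2s\leq20r$.
\end{proof}

\section{Regular graphs with prescribed spectrum}

\subsection{The basic construction}

\begin{Prop}\label{basic}
Let $K\subset[-1,1]$ be a compact set in which $1$ is not an isolated point. Suppose that $K\supset[\alpha,\beta]$ with $0<\alpha<\beta<1$, and that $K$ has an accumulation point $p_*\in[\beta,1)$ with $p_*>-\min K$. Then $K$ is realizable.
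\end{Prop}

\begin{proof}
\emph{Step 1: the parameters.} Fix a rational $c\in(\alpha,\beta)$. Let $q$ be an odd perfect square, and put $a=(1-c)/(q+1)$ and $r=a\sqrt q$. Both numbers are rational. Take $q$ so large that
\begin{equation}\label{room}
[c-500r,c+500r]\subset[\alpha,\beta]\,,\qquad-\min K+10r<p_*<1-3r\,.
\end{equation}
We use the previous sections with two sets of parameters,
$$
(c_+,a_+)=(c,a)\,,\qquad(c_-,a_-)=(c-200r,\,a/2)\,,
$$
and write $W_\pm,Z_\pm$ for the corresponding sets. Fix $d$ such that $c_\pm,a_\pm\in d^{-1}\Z$ and the requirements of Section \ref{sec:tree} and Lemma \ref{signed} hold for both sets of parameters, and those of Lemma \ref{stoch} for the first. Put
\begin{align*}
K_+&=[c-300r,\,c-100r]\ \cup\ \big(K\cap[c+100r,\,1]\big)\,,\\
K_-&=\big(K\cap[-1,\,c-250r]\big)\ \cup\ [c-150r,\,c+100r]\,.
\end{align*}
Then $K_\pm\subset Z_\pm$, $K_+\cup K_-=K$, and $W_\pm\subset K$.

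\emph{Step 2: the eigenvalues.} Choose a countable set $\cP\subset K_+\setminus\{1\}$ dense in $K_+$. This is possible because $1$ is not isolated. Choose also a countable dense set $\cL\subset K_-$. On one side of $c_\pm$ the set $K_\pm$ is an interval, in which any countable set can be avoided. So we may assume that the points of $\cP$ are at distinct distances from $c_+$, and those of $\cL$ at distinct distances from $c_-$.

The sets
$$
\cP'=\cP\cap[p_*-r,\,p_*+r]\,,\qquad\cL'=\cL\cap[c-500r,\,c-400r]
$$
are infinite, and so are $\cP\setminus\cP'$ and $\cL\setminus\cL'$. Match $\cP'$ bijectively with $\cL\setminus\cL'$, and $\cP\setminus\cP'$ with $\cL'$. This gives enumerations $(p_n)$ of $\cP$ and $(\lambda_n)$ of $\cL$ such that, for every $n$,
\begin{equation}\label{pair}
p_n\in\cP'\quad\text{or}\quad\lambda_n\in\cL'\,.
\end{equation}

\emph{Step 3: the two operators.} Fix a half-tree $F\subset T$, and apply Theorem \ref{comb} with $X=T$ to two problems at once. The first has parameters $(c_+,a_+)$, eigenvalues $p_n$, and the resonators of Lemma \ref{stoch}, on sets $N_n\ni y_n$. The second has parameters $(c_-,a_-)$, eigenvalues $\lambda_n$, and the resonators of Lemma \ref{signed}(ii), on the same sets $N_n\ni y_n$. We get symmetric matrices $H_\pm$ on the same vertex set, with entries in $d^{-1}\Z$, such that $\sigma(H_\pm)\setminus W_\pm=K_\pm$. Therefore
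$$
\sigma(H_+)\cup\sigma(H_-)=K\,.
$$
All row sums of $H_+$ are equal to $1$.

\emph{Step 4: comparison of the entries.} We check that $|H_-|\leq H_+$ entrywise, using $5a\leq3r$.
\begin{itemize}
\item On an edge of $T$ we have $H_+\geq7a/8$ and $|H_-|\leq9a/16$.
\item On the edge $\{x_n,y_n\}$ we have $H_+\geq a/2=H_-$.
\item All other off-diagonal entries of $H_-$ vanish, and those of $H_+$ are nonnegative.
\item On the diagonal, away from the $y_n$, we have $H_+\geq c-4r$ and $0<H_-\leq c-199r$.
\item At $y_n$ we have $|H_-|\leq|\lambda_n|+r$. If $p_n\in\cP'$, then $p_n\leq1-2a$, so $H_+\geq p_*-6r$, whereas $|\lambda_n|\leq p_*-10r$ by \eqref{room}. Otherwise $|\lambda_n|\leq c-400r$ by \eqref{pair}, whereas $H_+\geq c-305r$.
\end{itemize}
In particular $H_+$ is stochastic and irreducible. Lemma \ref{double} now applies.
\end{proof}

\subsection{Sets with opposite endpoints}

Proposition \ref{basic} does not cover the case $\min K=-\max K$. By Proposition \ref{nec}(iii), some further hypothesis is needed there.

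\begin{Exmp}\label{ex}
Let $I_n=[1-4^{-n},\,1-\frac12 4^{-n}]$, and let
$$
K=\{-1,1\}\cup\bigcup_{n\geq1}I_{2n}\cup\bigcup_{n\geq1}(-I_{2n+1})\,.
$$
This set is the closure of its interior, and it satisfies conditions (i) and (ii) of Proposition \ref{nec} for large $D$. Since $K\cap(-K)=\{-1,1\}$, it is not realizable.
\end{Exmp}

\begin{Prop}\label{opposite}
Let $0<\alpha<M\leq1$. Every compact set $K\subset[-M,M]$ which contains $[-M,-\alpha]\cup[\alpha,M]$ is realizable.
\end{Prop}

\begin{proof}
Let $F,F',F''$ be three of the half-trees left by deleting a vertex of $T$. Carry out the proof of Proposition \ref{basic} for the set $[\alpha,M]$, with $p_*=\beta\in(\alpha,M)$, using the half-tree $F$. We keep the numbers $c,q,a,r$ of that proof. Let $P$ be the resulting matrix \eqref{cover}, so that $\sigma(P)=[\alpha,M]$. On each of the two sheets over $F'$, the diagonal entries of $P$ are $c-100r$, and the entries along the edges of $F'$ are $3a/4$.

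Let $P'$ be the compression of $P$ to $F'\times\{\pm\}$, and let $R$ be its compression to the complement. Then $P$ differs from $P'\oplus R$ in finitely many entries. Moreover $R$ contains a copy of $P'$ on $F''\times\{\pm\}$, joined to the rest by finitely many entries. By Weyl's theorem, $R$ has the same essential spectrum as $P$, namely $[\alpha,M]$. Since $R$ is a compression of $P$, we conclude that $\sigma(R)=[\alpha,M]$.

Next apply Theorem \ref{comb} on the half-tree $F'$ alone, with parameters $(c-300r,\,a/2)$, a suitable denominator, the resonators of Lemma \ref{signed}(i), and a sequence of distinct points dense in $K\cap[-\alpha,\alpha]$. The hypotheses hold because $\alpha\leq c-500r$. We obtain a matrix $B$ on $F'$ with
$$
K\cap[-\alpha,\alpha]\ \subset\ \sigma(B)\ \subset\ \big(K\cap[-\alpha,\alpha]\big)\cup[\alpha,M]\,.
$$
Its diagonal entries are at most $c-299r$ in absolute value, and its entries along edges at most $9a/16$. Hence Lemma \ref{double} applies to $H_+=P$ and $H_-=B\oplus B\oplus(-R)$, with one copy of $B$ on each sheet over $F'$. The union of their spectra is $K$.
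\end{proof}

\subsection{Conclusion}

\begin{Thm}\label{main}
Let $K\subset[-1,1]$ be a compact set which contains a nondegenerate interval of positive numbers, and in which $1$ is not an isolated point. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $K$ has an accumulation point $p$ with $-\min K<p<1$;
\item[(b)] $K=-K$;
\item[(c)] $\min K=-\max K$, and each of these two points belongs to a nondegenerate interval contained in $K$.
\end{itemize}
Then $K$ is the spectrum of the Markov operator of an infinite connected regular graph, and of an infinite Schreier graph of a finitely generated free group. If $0$ is an interior point of $K$, the regular graph can be taken simple.
\end{Thm}

\begin{proof}
Choose $[\alpha,\beta]\subset K$ with $0<\alpha<\beta<1$. Case (a) is Proposition \ref{basic} with $p_*=\max\{p,\beta\}$.

In case (b), apply Proposition \ref{basic} to $K\cap[0,1]$, with $p_*=\beta$. The resulting matrix $P$ has positive diagonal entries over the vertices of $T$. Lemma \ref{double} with $H_\pm=\pm P$ then realizes $K$.

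Case (c) is Proposition \ref{opposite}, and the last assertion is Lemma \ref{simple}.
\end{proof}

\begin{Cor}\label{cor}
Let $K\subset[-1,1]$ be a nonempty compact set.
\begin{itemize}
\item[(i)] Suppose that $K$ has nonempty interior, and that $K=-K$ or $K\subset[0,1]$. Then $K$ is realizable if and only if $1$ is not an isolated point of $K$.
\item[(ii)] Suppose that $K$ is a finite union of nondegenerate intervals. Then $K$ is realizable if and only if $\max K\geq-\min K$.
\item[(iii)] Suppose that $K$ has no isolated points and contains a nondegenerate interval of positive numbers. Then $K$ is realizable if $\max K>-\min K$, and is not realizable if $\max K<-\min K$.
\end{itemize}
\end{Cor}

\begin{proof}
The necessity statements are Proposition \ref{nec}(i). Sufficiency in (i) follows from cases (b) and (a) of Theorem \ref{main}. In (iii), case (a) applies with $p\in K$ slightly smaller than $\max K$. For (ii), use (iii) when the inequality is strict, and case (c) when it is an equality.
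\end{proof}

\begin{Rem}\label{final}
(i) In Proposition \ref{basic}, the numbers $c,q,d$ depend only on $[\alpha,\beta]$, on $p_*$ and on a lower bound for $\min K$. In Corollary \ref{cor}(i), therefore, one degree serves for all the realizable sets containing a given interval. No degree can serve for all intervals, by Proposition \ref{nec}(ii).

(ii) Under the hypotheses of Corollary \ref{cor}(iii), both answers occur when $\max K=-\min K$. This is shown by Proposition \ref{opposite} and Example \ref{ex}.

(iii) We have no characterization outside the classes above. The main remaining case is that of sets with empty interior. For instance, we do not know whether every symmetric Cantor set of positive capacity is realizable.
\end{Rem}

\end{document}
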